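\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\rank{\operatorname{rank}}
\newcommand\diag{\operatorname{diag}}

\title[Stochastic Darboux for walks with bounded jumps]{Spectral matrices and stochastic Darboux transformations of random walks on the integers with bounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks on the integers whose transition matrix is a product of $p$ lower and $q$ upper stochastic bidiagonal matrices. Such walks are in general not reversible. We prove that each of them has a spectral matrix of size $p+q$, made of signed measures on $(0,1]$, and a Karlin--McGregor formula. Every Darboux transformation acts on this matrix by a Geronimus transformation followed by multiplication on both sides by matrix polynomials of degree at most one. No assumption on negative moments is needed. The case $p=q=1$ contains the theorems of de la Iglesia and Juarez. The total variation of the spectral matrix diverges at most logarithmically at the origin. We show that it is finite for constant transition probabilities and all their iterated Darboux transformations, and that the logarithmic rate is attained for $p=2$, $q=1$.
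\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct the spectral matrix of a random walk on $\ZZ$ with jumps of any bounded size that admits a stochastic bidiagonal factorization, and to determine how this matrix changes under Darboux transformations. The starting point is the work of de la Iglesia and Juarez \cite{dIJ}, which carries the stochastic factorizations of \cite{GdI} from $\ZZ_{\geq0}$ to $\ZZ$. There the transition matrix $P$ is tridiagonal, so it is self-adjoint and has a $2\times2$ spectral matrix $\Psi$ (see \cite{KMc}). Theorems 3.5 and 3.9 of \cite{dIJ} state that exchanging the two factors of $P$ replaces $\Psi$ by a conjugated Geronimus transformation of $\Psi$, provided that $M_{-1}=\int x^{-1}d\Psi$ exists. We will remove both the restriction to nearest-neighbor jumps and the hypothesis on $M_{-1}$.

The tridiagonal theory has been continued in \cite{dIJ2,dIJ3} and, in continuous time on $\ZZ_{\geq0}$, in \cite{AdI}. Its operator-theoretic side is older: Gesztesy and Teschl \cite{GT} describe the spectrum and the Weyl functions of commuted Jacobi operators. For larger jumps self-adjointness is lost, and the known results concern finite chains or the half-line. Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM1,BFM2} obtained a spectral theorem and a Karlin--McGregor formula for semi-infinite banded matrices with a positive bidiagonal factorization. Ma\~nas \cite{M1,M2} developed the probabilistic theory, and related cyclic permutations of the factors to matrix Christoffel transformations of degree one. In these works the spectral measures are limits of discrete measures attached to the boundary of the state space, which are positive and therefore form a compact family. On $\ZZ$ there is no boundary, the corresponding discrete measures change sign, and folding $\ZZ$ onto a half-line destroys total nonnegativity. We know of no earlier spectral representation for doubly infinite matrices of this class with general coefficients.

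We consider products $P=B_1\cdots B_d$ of $p$ lower and $q$ upper stochastic bidiagonal matrices, in any order, with $d=p+q$. Section \ref{sec2} identifies these as the totally nonnegative walks with positive extreme diagonals. In Section \ref{sec3} we prove (Theorem \ref{thmspec}) that there is a unique $d\times d$ matrix $\Psi$ of signed measures on $(0,1]$ with $\int x\,d|\Psi|<\infty$ and
\[
(P^n)_{ij}=\int_{(0,1]}x^n\,\bm Q_i(x)\,d\Psi(x)\,\bm R_j(x),\qquad n\geq1,\quad i,j\in\ZZ,
\]
where $\bm Q_i$ and $\bm R_j$ are the polynomial solutions of the right and left eigenvalue equations. The case $n=0$, which is biorthogonality, holds as a principal value at the origin. We then show (Theorem \ref{thmdar}) that any cyclic permutation of the factors has the spectral matrix
\[
\widetilde\Psi=\bm S(x)\,\frac{\Psi}{x}\,\bm T(x)\quad\text{on }(0,1],
\]
with explicit matrix polynomials $\bm S,\bm T$ of degree at most one, and we bound the change in the rank of the mass at the origin. The theorems of \cite{dIJ} follow by taking $p=q=1$ (Corollary \ref{cortri} and Remark \ref{remtri}).

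The main difficulty is the existence of $\Psi$. We use finite truncations, as in \cite{BFM1}, and replace positivity by two estimates. The first exploits the fact that the spectrum stays real when one entry of one factor is multiplied by any positive number. This forces a Green function to omit two half-lines, which bounds the sum of the absolute values of its residues. Real-rootedness along a pencil is a familiar source of interlacing properties (see \cite{CS}, and \cite{Pi2} for weak interlacing in totally positive matrices), but here we need a bound on the residues themselves. The second estimate, based on the classical variation diminishing property, says that an eigenvector cannot be small at two adjacent states without being small nearby.

Section \ref{sec4} contains two examples. For constant transition probabilities the spectral matrix is a finite measure and stays finite under repeated Darboux transformations. In the second example it has infinite total variation, with exactly the growth allowed by Theorem \ref{thmspec}. So the principal value cannot be avoided, in contrast with both the tridiagonal and the semi-infinite theories.

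\section{Stochastic bidiagonal factorizations on the integers}\label{sec2}

A stochastic matrix indexed by $\ZZ$ will be called an \emph{upper factor} if the nonzero entries of row $n$ are exactly those in columns $n,n+1$, for all $n$. It is a \emph{lower factor} if they are exactly those in columns $n-1,n$. Throughout the paper $p,q\geq1$, $d=p+q$, and
\begin{equation}\label{fact}
P=B_1B_2\cdots B_d,
\end{equation}
where $p$ of the $B_m$ are lower factors and $q$ are upper factors. No uniform lower bound on their entries is assumed. Then $P$ is stochastic and
\begin{equation}\label{band}
P_{ij}=0\ \text{ unless }-p\leq j-i\leq q,\qquad P_{n,n-p}>0,\quad P_{n,n+q}>0,\quad n\in\ZZ.
\end{equation}
For $p=q=1$ we have the UL and LU factorizations of \cite{dIJ}. For $p\neq q$ the walk is never reversible.

A matrix is \emph{totally nonnegative} (TN) if all its minors are nonnegative. Nonnegative bidiagonal matrices are TN, and so are their products. We will use two theorems of Gantmacher and Krein (see \cite{GK,Pi}). First, the eigenvalues of a finite TN matrix are real and nonnegative. Second, they are positive and simple if the matrix is also nonsingular and has positive first subdiagonal and superdiagonal.

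The following consequence of known results describes the scope of \eqref{fact}. It is not needed in the later proofs.

\begin{proposition}
A stochastic matrix satisfying \eqref{band} has a factorization \eqref{fact} if and only if it is TN. In that case the order of the lower and upper factors can be prescribed.
\end{proposition}

\begin{proof}
Necessity is clear. By \cite{CDMS} (see also \cite{dBP}), a doubly infinite TN matrix supported on $d+1$ consecutive diagonals, with no zeros on the two extreme ones, is a product of $d$ matrices, each positive on two consecutive diagonals and zero elsewhere. Inserting powers of the shift and their inverses, we obtain $P=C_1\cdots C_d$ with the prescribed supports. We normalize as in \cite{BFM2}: put $D_m=\diag(C_{m+1}\cdots C_d\bm 1)$, so that $D_0=D_d=I$, and take $B_m=D_{m-1}^{-1}C_mD_m$.
\end{proof}

Let $W=\{-p,\ldots,q-1\}$. By \eqref{band}, a solution of $Pf=xf$ or of $fP=xf$ is determined by its values at any $d$ consecutive integers, and these values are arbitrary. Hence there are unique matrices $\bm Q(x)$ and $\bm R(x)$, indexed by $\ZZ\times W$ and $W\times\ZZ$, such that
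\begin{equation}\label{QR}
P\bm Q(x)=x\bm Q(x),\qquad \bm R(x)P=x\bm R(x),\qquad \bm Q(x)|_W=\bm R(x)|_W=I,
\end{equation}
where $|_W$ denotes the $W\times W$ block. Their entries are polynomials in $x$. We write $\bm Q_i$ for row $i$ of $\bm Q$ and $\bm R_j$ for column $j$ of $\bm R$.

Let $B_m^N$ be the principal submatrix of $B_m$ on $[-N,N]$, and set
\[
A_N=B_1^NB_2^N\cdots B_d^N .
\]
This matrix is substochastic, TN and nonsingular, with positive first subdiagonal and superdiagonal. So its eigenvalues are simple and lie in $(0,1]$. Its rows and columns of index $|n|\leq N-d$ agree with those of $P$. Therefore, for fixed $i,j,n$ and all large $N$, we have $(A_N^n)_{ij}=(P^n)_{ij}$, and all right and left eigenvectors $u,v$ of $A_N$ with eigenvalue $\lambda$ satisfy
\begin{equation}\label{loc}
u(i)=\bm Q_i(\lambda)\,u|_W,\qquad v(j)=v|_W\,\bm R_j(\lambda).
\end{equation}

\section{Darboux transformations and their spectral matrices}\label{sec3}

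By a \emph{measure on $(0,1]$} we will mean an expression $\mu=\nu/x$, where $\nu$ is a finite signed Borel measure on $(0,1]$. Thus $\mu$ is finite on each $[\varepsilon,1]$ and is determined by its moments of order $n\geq1$. We say that $\mu$ is \emph{finite} if $|\mu|((0,1])<\infty$. For matrices of measures these notions are understood entrywise. Put
\[
K_r(x)=\frac{\sqrt{rx}}{r+x},\qquad \|\mu\|_*=\sup_{r>0}\int K_r\,d|\mu| .
\]
We have $K_r>1/3$ on $[r,2r]$ and $x\leq2\varepsilon K_\varepsilon(x)$ on $(0,\varepsilon]$. Hence
\begin{equation}\label{dyadic}
|\mu|([r,2r])\leq3\|\mu\|_*,\qquad \int_{(0,\varepsilon]}x\,d|\mu|\leq2\varepsilon\|\mu\|_* .
\end{equation}

\subsection{The spectral matrix of the original walk}

We begin with the estimate that takes the place of positivity.

\begin{lemma}\label{lemslit}
Let $A$ be a finite real square matrix, $\xi$ a real column and $\eta$ a real row. Suppose that for every $t>0$ all eigenvalues of $A+(t-1)\xi\eta$ lie in $[0,\infty)$. Then
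\[
g(z):=\eta(A-z)^{-1}\xi=\sum_{\lambda}\frac{\lambda\, m_\lambda}{\lambda-z},
\]
where $\lambda$ runs over the distinct positive eigenvalues of $A$ and the $m_\lambda$ are real. For every $r>0$ we have $0\leq g(-r)\leq1$ and
\begin{equation}\label{slit}
\sum_\lambda|m_\lambda|K_r(\lambda)\leq\sqrt{g(-r)\bigl(1-g(-r)\bigr)}\leq\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Assume $g\not\equiv0$. Then $g$ is nonconstant, since it vanishes at infinity. The identity
\[
\det\bigl(A+(t-1)\xi\eta-z\bigr)=\det(A-z)\bigl(1+(t-1)g(z)\bigr)
\]
shows that on $\Omega=\CC\setminus[0,\infty)$ the function $g$ omits $1/(1-t)$ for all $t\in(0,1)\cup(1,\infty)$. These values fill $(1,\infty)$ and $(-\infty,0)$. By the open mapping theorem $g$ also omits $0$ and $1$. In particular $0<g(-r)<1$, so $0$ is not a pole. Moreover $g(1-g)$ omits $(-\infty,0]$ on $\Omega$, and therefore the principal square root
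\[
h(\zeta)=\sqrt{g(\zeta^2)\bigl(1-g(\zeta^2)\bigr)}
\]
is analytic with positive real part in the upper half-plane. By the Herglotz representation there is a positive measure $\sigma$ on $\mathbb R$ with
\[
\operatorname{Re}h(iy)\geq\int\frac{y\,d\sigma(\tau)}{\tau^2+y^2}\quad(y>0),\qquad \lim_{y\downarrow0}y\,h(\tau+iy)=\sigma(\{\tau\})<\infty\quad(\tau\in\mathbb R).
\]
Near a pole of $g(\zeta^2)$ we have $|h(\zeta)|\sim|g(\zeta^2)|$. So all poles of $g$ are simple, which gives the partial fraction expansion, and $\sigma(\{\pm\sqrt\lambda\})=|m_\lambda|\sqrt\lambda/2$. Taking $y=\sqrt r$ in the inequality gives \eqref{slit}.
\end{proof}

\begin{lemma}\label{lemlim}
Let $\mu^N$ be measures on $(0,1]$ with $\|\mu^N\|_*\leq C$ such that $\int x^nd\mu^N$ converges for each $n\geq1$. Then there is a measure $\mu$ on $(0,1]$ with $\|\mu\|_*\leq C$ and $\int x\phi\,d\mu^N\to\int x\phi\,d\mu$ for all $\phi\in C[0,1]$.
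\end{lemma}

\begin{proof}
By \eqref{dyadic} the measures $x\mu^N$ have uniformly bounded variation. Their moments converge, so they converge weakly$^*$ on $[0,1]$ to some $\nu$. The integral of a nonnegative lower semicontinuous function against the total variation is weakly$^*$ lower semicontinuous. Hence $|\nu|([0,\varepsilon))\leq2C\varepsilon$, so $\nu(\{0\})=0$, and $\mu=\nu/x$ satisfies $\|\mu\|_*\leq C$.
\end{proof}

These two lemmas already describe the return probabilities of any TN chain, banded or not, with a universal constant.

\begin{proposition}\label{propdiag}
Let $A$ be a TN substochastic matrix indexed by a finite or infinite interval of $\ZZ$. For each $i$ there is a measure $\mu$ on $(0,1]$ such that
\[
(A^n)_{ii}=\int x^nd\mu\quad(n\geq1),\qquad\|\mu\|_*\leq\frac12 .
\]
The function $1-\int\frac{sx}{1+sx}\,d\mu(x)$ continues $\sum_{n\geq0}(-s)^n(A^n)_{ii}$ analytically to $\CC\setminus(-\infty,-1]$, and it takes values in $[0,1]$ for $s>0$.
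\end{proposition}

\begin{proof}
If $A$ is finite, use Lemma \ref{lemslit} with $\xi=e_i$ and $\eta=e_i^TA$. The perturbation multiplies row $i$ by $t$, so it preserves total nonnegativity. Since $g(z)=-\sum_{n\geq1}(A^n)_{ii}z^{-n}$ near infinity, $\mu=\sum m_\lambda\delta_\lambda$ has the required properties. In general, exhaust the index set by finite intervals. The $(i,i)$ entry of the $n$th power of the corresponding submatrix increases to $(A^n)_{ii}$, and Lemma \ref{lemlim} applies.
\end{proof}

To reach the off-diagonal entries we need a local inequality for eigenvectors, uniform in the eigenvalue and in the size of the truncation.

\begin{lemma}\label{lemtwo}
For any $i,l\in\ZZ$ there are $C$ and $N_0$ such that, for $N\geq N_0$, every real right eigenvector $w$ of $A_N$ satisfies
\[
|w(i)|\leq C\bigl(|w(l)|+|w(l+1)|\bigr).
\]
\end{lemma}

\begin{proof}
Let $A_Nw=\lambda w$. Extend the factors periodically, $B_{m+d}=B_m$. Define $w_m$, $m\in\ZZ$, by $w_0=w$ and $w_{m-1}=B_m^Nw_m$, and extend these vectors by zero outside $[-N,N]$. Then $w_{m-d}=\lambda w_m$. Let $\sigma_0=0$, let $\sigma_m-\sigma_{m-1}$ be $1$ if $B_m$ is lower and $0$ if it is upper, and put $f_m(n)=w_m(n-\sigma_m)$. With this shift,
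\begin{equation}\label{step}
f_{m-1}(n)=\alpha_m(n)f_m(n)+\beta_m(n)f_m(n+1)\qquad\text{if }|n-\sigma_{m-1}|\leq N,
\end{equation}
and $f_{m-1}(n)=0$ otherwise. The positive numbers $\alpha_m(n),\beta_m(n)$ do not depend on $N$ or $w$.

Let $V(f;J)$ be the number of sign changes of $f$ on an interval $J$, zeros being discarded. Inserting $f_{m-1}(n)$ between $f_m(n)$ and $f_m(n+1)$ creates no sign change. Hence
\begin{equation}\label{vd}
V(f_{m-1};[a,b])\leq V(f_m;[a,b+1]),\qquad-\infty\leq a\leq b\leq\infty .
\end{equation}
So $V(f_m;\ZZ)$ is monotone in $m$. It is also periodic, and therefore \emph{independent of $m$}. We will use as well that, for $a\leq b$,
\begin{equation}\label{add}
V(f;\ZZ)\geq V(f;(-\infty,a])+V(f;[a,b])+V(f;[b,\infty)),
\end{equation}
with equality if $f(a)f(b)\neq0$.

Suppose the lemma fails. Then there is a sequence of eigenvectors, with $N\to\infty$, along which $|w(i)|>0$ and $|w(l)|+|w(l+1)|=o(|w(i)|)$. All limits below are taken along this sequence. By \eqref{loc} we may normalize by $\max_W|w|=1$ and pass to a subsequence so that $\lambda\to\lambda_*\in[0,1]$ and $w\to F$ pointwise. Here $F\neq0$, $PF=\lambda_*F$ and $F(l)=F(l+1)=0$. By \eqref{band}, $F$ cannot vanish at $d$ consecutive integers.

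Call $(m,a,b)$, with $a<b$, a \emph{gap} if $f_m(a)$ and $f_m(b)$ have finite nonzero limits and $f_m(n)\to0$ for $a<n<b$. We have just found a gap $(0,a,b)$ with $b-a\geq3$.

\emph{Step 1: if $(m,a,b)$ is a gap, then eventually $V(f_m;[a,b])\leq1$.}
This is trivial for $b-a=1$. If $b-a\geq2$, then \eqref{step} shows that $(m-1,a,b-1)$ is a gap. It also shows that eventually $f_{m-1}(a)$ has the sign of $f_m(a)$, and $f_{m-1}(b-1)$ has the sign of $f_m(b)$. The insertion argument then gives
\[
V(f_{m-1};(-\infty,a])\leq V(f_m;(-\infty,a]),\qquad V(f_{m-1};[b-1,\infty))\leq V(f_m;[b,\infty)).
\]
The total numbers of sign changes agree, so the equality case of \eqref{add} gives $V(f_m;[a,b])\leq V(f_{m-1};[a,b-1])$. The claim follows by induction on $b-a$.

\emph{Step 2: if $(m,a,b)$ is a gap and $b-a\geq3$, then $(m+1,a,b+1)$ is a gap.}
By \eqref{vd},
\[
V(f_m;(-\infty,a])\leq V(f_{m+1};(-\infty,a+1]),\qquad V(f_m;[b,\infty))\leq V(f_{m+1};[b,\infty)).
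\]
Use \eqref{add} for $f_{m+1}$, and its equality case for $f_m$. With Step 1 we get that eventually
\begin{equation}\label{one}
V(f_{m+1};[a+1,b])\leq V(f_m;[a,b])\leq1 .
\end{equation}
On the other hand,
\begin{equation}\label{small}
\alpha_{m+1}(n)f_{m+1}(n)+\beta_{m+1}(n)f_{m+1}(n+1)\to0,\qquad a<n<b .
\end{equation}
If $|f_{m+1}(a+1)|$ stayed away from zero along a subsequence, then \eqref{small} would make $f_{m+1}$ alternate in sign at $a+1,a+2,a+3$. Since $a+3\leq b$, this contradicts \eqref{one}. So $f_{m+1}(a+1)\to0$, and \eqref{small} gives $f_{m+1}(n)\to0$ for $a<n\leq b$. Finally, \eqref{step} at $n=a$ and $n=b$ shows that $f_{m+1}(a)$ and $f_{m+1}(b+1)$ have finite nonzero limits.

Applying Step 2 $d$ times to $(0,a,b)$, we find that $f_d(n)\to0$ for $a<n<b+d$. But $w(n-p)=\lambda f_d(n)$ and $\lambda\leq1$. Thus $F$ vanishes at more than $d$ consecutive integers, a contradiction.
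\end{proof}

We can now prove the first main result. For a $W\times W$ matrix $\Psi$ of measures on $(0,1]$ and $0<\varepsilon<1$, let
\begin{equation}\label{cut}
\Psi_\varepsilon=\Psi|_{(\varepsilon,1]}+\bigl[I-\Psi((\varepsilon,1])\bigr]\delta_0 .
\end{equation}

\begin{theorem}\label{thmspec}
Let $P$ be given by \eqref{fact}. There is a unique $W\times W$ matrix $\Psi=(\psi_{\alpha\beta})$ of measures on $(0,1]$ such that
\begin{equation}\label{KM}
(P^n)_{ij}=\int_{(0,1]}x^n\,\bm Q_i(x)\,d\Psi(x)\,\bm R_j(x),\qquad n\geq1,\quad i,j\in\ZZ .
\end{equation}
It satisfies $\|\psi_{\alpha\beta}\|_*<\infty$ and $\|\psi_{\alpha\alpha}\|_*\leq1/2$. In particular,
\begin{equation}\label{log}
|\psi_{\alpha\beta}|((\varepsilon,1])=O\bigl(\log(1/\varepsilon)\bigr),\qquad\varepsilon\to0 .
\end{equation}
Moreover, the polynomials \eqref{QR} are biorthogonal in the sense that
\begin{equation}\label{bio}
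\lim_{\varepsilon\to0}\int_{[0,1]}\bm Q_i(x)\,d\Psi_\varepsilon(x)\,\bm R_j(x)=\delta_{ij},\qquad i,j\in\ZZ .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness follows by taking $i,j\in W$ in \eqref{KM}. For existence, write $A_N^n=\sum_\lambda\lambda^nu_\lambda v_\lambda$, $n\geq0$, with real right and left eigenvectors $u_\lambda,v_\lambda$. Define
\[
\psi^N_{ij}=\sum_\lambda u_\lambda(i)v_\lambda(j)\,\delta_\lambda,\qquad \Psi^N=(\psi^N_{ij})_{i,j\in W}.
\]
Fix $i,j\in W$, and let $l,l+1$ be the columns of the nonzero entries in row $j$ of $B_1$. For $l'\in\{l,l+1\}$ and large $N$ take
\[
\xi=(B_1)_{jl'}\,e_j,\qquad\eta=e_{l'}^TB_2^N\cdots B_d^N .
\]
The matrix $A_N+(t-1)\xi\eta$ is obtained by multiplying one entry of $B_1^N$ by $t$, so it is TN for $t>0$. Put $w_\lambda=(B_1^N)^{-1}u_\lambda$. Then $\eta u_\lambda=\lambda w_\lambda(l')$, and Lemma \ref{lemslit} gives
\begin{equation}\label{edge}
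(B_1)_{jl'}\sum_\lambda|w_\lambda(l')|\,|v_\lambda(j)|\,K_r(\lambda)\leq\frac12,\qquad r>0,\quad l'\in\{l,l+1\}.
\end{equation}
The vector $w_\lambda$ is an eigenvector of $B_2^N\cdots B_d^NB_1^N$. Lemma \ref{lemtwo}, applied to the walk $B_2\cdots B_dB_1$, shows that for large $N$
\[
|u_\lambda(i)|\leq\max_{|i'-i|\leq1}|w_\lambda(i')|\leq C\bigl(|w_\lambda(l)|+|w_\lambda(l+1)|\bigr),
\]
with $C$ independent of $N$ and $\lambda$. Together with \eqref{edge}, this bounds $\|\psi^N_{ij}\|_*$ uniformly for large $N$. The $n$th moment of $\psi^N_{ij}$ is eventually $(P^n)_{ij}$. So Lemma \ref{lemlim} provides a limit $\Psi$ with $\|\psi_{ij}\|_*<\infty$. The diagonal bound follows from Proposition \ref{propdiag}, and \eqref{log} follows from \eqref{dyadic}.

The total mass of $\Psi^N$ is $I$. Hence, for every polynomial $\phi$,
\[
\lim_{N\to\infty}\int\phi\,d\Psi^N=\phi(0)I+\int_{(0,1]}\bigl(\phi(x)-\phi(0)\bigr)d\Psi(x)=\lim_{\varepsilon\to0}\int\phi\,d\Psi_\varepsilon .
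\]
By \eqref{loc}, for any $i,j\in\ZZ$ and $n\geq0$ we have $\int x^n\bm Q_i\,d\Psi^N\bm R_j=(A_N^n)_{ij}=(P^n)_{ij}$ when $N$ is large. Letting $N\to\infty$ gives \eqref{KM} for $n\geq1$ and \eqref{bio} for $n=0$.
\end{proof}

We call $\Psi$ the \emph{spectral matrix} of $P$. It depends only on $P$, and not on the factorization. If $\Psi$ is finite, we define its \emph{mass at the origin} $M$ and its extension $\overline\Psi$ to $[0,1]$ by
\[
M=I-\Psi((0,1]),\qquad\overline\Psi=\Psi+M\delta_0 .
\]
Then \eqref{bio} becomes the ordinary relation $\int\bm Q_i\,d\overline\Psi\,\bm R_j=\delta_{ij}$.

\subsection{The spectral matrix of a Darboux transformation}

Fix $1\leq k\leq d-1$ and put
\[
X=B_1\cdots B_k,\qquad Y=B_{k+1}\cdots B_d,\qquad P=XY,\qquad\widetilde P=YX .
\]
The \emph{Darboux transformation} $\widetilde P$ is again of the form \eqref{fact}. We mark the objects associated with it by a tilde. Define
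\begin{equation}\label{ST}
\bm S(x)=\bigl(Y\bm Q(x)\bigr)\big|_W,\qquad\bm T(x)=\bigl(\bm R(x)X\bigr)\big|_W .
\end{equation}

\begin{proposition}\label{proppol}
The matrix polynomials $\bm S$ and $\bm T$ have degree at most one. Their determinants are nonzero multiples of $x^{d-k}$ and $x^k$, respectively, and
\begin{equation}\label{inter}
\widetilde{\bm Q}=Y\bm Q\,\bm S^{-1},\qquad\widetilde{\bm R}=\bm T^{-1}\bm RX .
\end{equation}
\end{proposition}

\begin{proof}
The $d$ equations of $P\bm Q=x\bm Q$ with index in $W$ determine successively the rows $\bm Q_i$ with $-2p\leq i\leq2q-1$, $i\notin W$. In these equations $x$ multiplies only constant rows, so the resulting rows have degree at most one. No other rows outside $W$ enter $\bm S$. In the same way, the columns $\bm R_j$ with $-d\leq j\leq d-1$ have degree at most one, and no others enter $\bm T$.

Since $\widetilde PY=YP$, the columns of $Y\bm Q$ solve $\widetilde Pf=xf$. Hence $Y\bm Q=\widetilde{\bm Q}\bm S$. Likewise $X\widetilde{\bm Q}=\bm Q\bm S'$ for a matrix polynomial $\bm S'$, and therefore $\bm S'\bm S=xI$. So $\det\bm S$ and $\det\bm S'$ are monomials whose degrees add up to $d$. The sequences annihilated by $Y$ form a space of dimension $d-k$, contained in the range of $\bm Q(0)$. Thus $\bm S(0)$ has nullity at least $d-k$, and $x^{d-k}$ divides $\det\bm S$. Similarly $x^k$ divides $\det\bm S'$. This proves the statements on $\bm S$. Those on $\bm T$ follow by the same argument with left solutions.
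\end{proof}

The second main result extends Theorems 3.5 and 3.9 of \cite{dIJ}.

\begin{theorem}\label{thmdar}
Let $P=XY$ and $\widetilde P=YX$ be as above, and let $\Psi$ be the spectral matrix of $P$. Then the spectral matrix of $\widetilde P$ is
\begin{equation}\label{ger}
\widetilde\Psi=\bm S(x)\,\frac{\Psi}{x}\,\bm T(x)\qquad\text{on }(0,1].
\end{equation}
The entries of the right-hand side always have finite norm $\|\cdot\|_*$. The polynomials \eqref{inter} satisfy \eqref{KM} for $\widetilde P$, and they are biorthogonal in the sense of \eqref{bio} with respect to
\[
\widetilde\Psi_\varepsilon=\bm S\,\frac{\Psi|_{(\varepsilon,1]}}{x}\,\bm T+\Bigl[I-\int_{(\varepsilon,1]}\bm S(x)\,\frac{d\Psi(x)}{x}\,\bm T(x)\Bigr]\delta_0 .
\]
If $\Psi$ and $\widetilde\Psi$ are finite, in particular if $\int_{(0,1]} x^{-1}d\Psi$ converges absolutely, then their masses at the origin satisfy
\begin{equation}\label{rank}
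|\rank\widetilde M-\rank M|\leq\min(k,d-k).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{thmspec} applies to both $P$ and $\widetilde P$. Taking the $W\times W$ block of $\widetilde P^{\,n+1}=YP^nX$ and using \eqref{KM}, we get
\[
\int x^{n+1}d\widetilde\Psi=\int x^n\,\bm S\,d\Psi\,\bm T,\qquad n\geq1 .
\]
So the finite measures $x^2\widetilde\Psi$ and $x\bm S\Psi\bm T$ have the same moments, which proves \eqref{ger}. The next assertions now follow from Theorem \ref{thmspec} for $\widetilde P$ and Proposition \ref{proppol}.

To prove \eqref{rank}, consider the doubly infinite matrices of measures $\mu=\bm Q\Psi\bm R$ and $\widetilde\mu=\widetilde{\bm Q}\widetilde\Psi\widetilde{\bm R}$. We have $P\mu=\mu P=x\mu$ by \eqref{QR}, and $\widetilde\mu=Y\mu X/x$ by \eqref{inter} and \eqref{ger}. Hence $X\widetilde\mu=\mu X$ and $\widetilde\mu Y=Y\mu$. By \eqref{bio},
\[
Z:=I-\mu((0,1])=\bm Q(0)M\bm R(0),
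\]
so $\rank Z=\rank M$. The same holds with tildes. Integrating the two relations gives
\[
X\widetilde Z=ZX,\qquad\widetilde ZY=YZ .
\]
The right kernel of $X$ has dimension $k$ and the left kernel of $Y$ has dimension $d-k$. Therefore $\rank\widetilde Z\leq\rank Z+\min(k,d-k)$. Exchanging $P$ and $\widetilde P$ gives the other inequality.
\end{proof}

Since $\widetilde P$ is again of the form \eqref{fact}, the theorem can be iterated, with a new factorization chosen at each step, and no condition has to be checked along the way.

\subsection{The UL and LU cases}

Let $p=q=1$, so that $W=\{-1,0\}$ and $P=XY$ is either a UL or an LU factorization. Let $(\pi_n)$ be the potential coefficients of $P$, defined by $\pi_0=1$ and $\pi_iP_{ij}=\pi_jP_{ji}$, and put $\Pi=\diag(\pi_{-1},\pi_0)$. The symmetric spectral matrix used in \cite{dIJ,KMc} is $\Phi=\overline\Psi\,\Pi^{-1}$, up to the order of the two indices. In this case the mass at the origin can be computed. The argument is the standard one for commutation of self-adjoint operators (see \cite{GT}).

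\begin{corollary}\label{cortri}
Let $p=q=1$ and $\kappa=X_{00}/Y_{00}$. Let $(z_n)$ be the solution of $Xz=0$ with $z_0=1$, and put $\bm z=(z_{-1},z_0)^T$. Then $\Psi$ and $\widetilde\Psi$ are finite, and
\begin{equation}\label{tri}
\widetilde\Phi=\kappa\,\bm S(x)\frac{\Phi|_{(0,1]}}{x}\bm S(x)^T+\gamma\,\bm z\bm z^T\delta_0,\qquad\gamma=\Bigl(\sum_{n\in\ZZ}\tilde\pi_nz_n^2\Bigr)^{-1},
\end{equation}
where $\gamma=0$ if the series diverges.
\end{corollary}

\begin{proof}
The matrices $X$ and $Y^T$ have the same support, and the bipartite graph of this support is a path. So there are positive weights with $m_iX_{ij}=\tilde m_jY_{ji}$ for all $i,j$. The matrices $(m_iP_{ij})$ and $(\tilde m_i\widetilde P_{ij})$ are then symmetric. Hence $m$ and $\tilde m$ are multiples of $\pi$ and $\tilde\pi$, and
\[
\pi_iX_{ij}=\kappa\,\tilde\pi_jY_{ji}.
\]
Since $\bm R=\Pi^{-1}\bm Q^T\diag(\pi)$, it follows that $\bm T=\kappa\,\Pi^{-1}\bm S^T\widetilde\Pi$. So \eqref{ger} gives \eqref{tri} on $(0,1]$.

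By Jensen's inequality $X:\ell^2_{\tilde\pi}\to\ell^2_\pi$ is bounded, and its adjoint is $\kappa Y$. Thus $P=\kappa^{-1}XX^*$ and $\widetilde P=\kappa^{-1}X^*X$ are nonnegative self-adjoint contractions. By uniqueness, $\overline\Psi$ and its counterpart for $\widetilde P$ are the $W\times W$ blocks of their projection-valued measures. So they are finite, and $\widetilde M$ is the block of the orthogonal projection onto $\ker X\cap\ell^2_{\tilde\pi}$. This projection has entries $\gamma z_iz_j\tilde\pi_j$.
\end{proof}

\begin{remark}\label{remtri}
In the UL case, the row of $\bm S$ with index $0$ is the constant $(r_0,s_0)=(Y_{0,-1},Y_{00})$, and $\bm S(0)=\bm z\,(r_0,s_0)$. The $(0,0)$ entry of $\widetilde\Phi$ has total mass one, so
\[
\gamma=1-\kappa\int_{(0,1]}\frac{(r_0,s_0)\,d\Phi(x)\,(r_0,s_0)^T}{x}.
\]
This scalar integral always converges. If the whole matrix $M_{-1}=\int x^{-1}d\Phi$ exists, then $r_0+s_0=1$ gives
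\[
\gamma\,\bm z\bm z^T=\bm S(0)\bigl[\diag(1/r_0,1/s_0)-\kappa M_{-1}\bigr]\bm S(0)^T,
\]
and \eqref{tri} becomes Theorem 3.5 of \cite{dIJ}. Theorem 3.9 of \cite{dIJ} follows in the same way from the row with index $-1$. Formula \eqref{tri} also covers walks for which $M_{-1}$ does not exist, such as the walk with constant probabilities $1/4,1/2,1/4$ and every walk with an atom at $0$.
\end{remark}

\section{Examples}\label{sec4}

\subsection{Constant transition probabilities}

Let each $B_m$ have constant coefficients. Then $P_{ij}$ is the coefficient of $\zeta^{j-i}$ in
\[
\chi(\zeta)=\zeta^{-p}\prod_{m=1}^d(y_m+x_m\zeta),\qquad x_m,y_m>0,\quad x_m+y_m=1 .
\]
Already for $d=2$ such a matrix can have other factorizations, with nonconstant coefficients and nontrivial Darboux transformations (see \cite[Section 4.1]{dIJ}).

\begin{proposition}
The spectral matrix of this walk is finite. So is the spectral matrix of any walk obtained from it by finitely many Darboux transformations, with arbitrary factorizations \eqref{fact} at each step.
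\end{proposition}

\begin{proof}
Put $\Gamma(z)=\sum_{n\geq1}P^nz^{-n}$ for $|z|>1$. The entries
\[
\delta_{ij}+\Gamma_{ij}(z)=\frac{z}{2\pi\sqrt{-1}}\oint_{|\zeta|=1}\frac{\zeta^{i-j-1}}{z-\chi(\zeta)}\,d\zeta
\]
are algebraic functions of $z$, by the residue theorem. A Darboux transformation preserves this property, because $\widetilde\Gamma(z)=z^{-1}Y(I+\Gamma(z))X$. So it suffices to show that $\psi=\psi_{\alpha\beta}$ is finite whenever
\[
\Gamma_{\alpha\beta}(z)=\int\frac{x\,d\psi(x)}{z-x}
\]
is algebraic. In a slit disc $0<|z|<\delta$, $0<\arg z<2\pi$, this function has a convergent Puiseux expansion $\sum_{m\geq m_0}c_mz^{m/L}$. By Stieltjes inversion, $x\psi$ has density $-\pi^{-1}\sum_m(\operatorname{Im}c_m)x^{m/L}$ on $(0,\delta)$. We have $\operatorname{Im}c_m=0$ for $m<0$ by Theorem \ref{thmspec} and \eqref{dyadic}. Also $c_0$ is real, because $\Gamma_{\alpha\beta}$ is real on the negative axis. Hence $\psi$ has density $O(x^{1/L-1})$ near $0$.
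\end{proof}

For all these walks, therefore, biorthogonality holds with ordinary integrals on $[0,1]$, and \eqref{rank} applies at every step.

\subsection{A walk whose spectral matrix is not finite}

We now show that \eqref{log} cannot be improved. The construction uses two-diagonal matrices of the kind associated with vector Stieltjes continued fractions (see \cite{AKV}).

\begin{proposition}
There is a walk \eqref{fact} with $p=2$ and $q=1$ such that
\[
|\psi_{00}|\bigl((100^{-L},1]\bigr)\geq\frac L{10}-8,\qquad L=1,2,\ldots
\]
In particular, its return probabilities $(P^n)_{00}$ are not the moments of any finite signed measure on a bounded interval.
\end{proposition}

\begin{proof}
\emph{The walk.} Let $a_n=a_{-n}\in(0,1]$ be chosen below. Let $J$ be the doubly infinite matrix whose only nonzero entries are $J_{n,n+1}=1$ and $J_{n+1,n-1}=a_n$. The equation $Jh=2h$ has a positive solution. Indeed, the ratios $\varrho_n=h_{n+1}/h_n$ must satisfy $\varrho_n=2-a_{n-1}/(\varrho_{n-1}\varrho_{n-2})$. This recursion preserves $[1,2]$, so we may start it at $-N$ and pass to a subsequential limit. The matrix $\widehat J_{mn}=J_{mn}h_n/(2h_m)$ is stochastic. Put
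\[
(B_1)_{ij}=\widehat J_{3i,3j+1},\qquad(B_2)_{ij}=\widehat J_{3i+1,3j+2},\qquad(B_3)_{ij}=\widehat J_{3i+2,3j}.
\]
The first two are lower factors and the third is an upper factor. For $P=B_1B_2B_3$ we have $(P^m)_{00}=8^{-m}(J^{3m})_{00}$.

Let $G(s)=\sum_{m\geq0}(-s)^m(J^{3m})_{00}$. For $n\geq0$, let $f_n(s)$ be the analogous series for the $(n,n)$ entry of the restriction of $J$ to $[n,\infty)$. The cube of the restriction of $\widehat J$, taken on $n+3\ZZ_{\geq0}$, is substochastic and is a product of nonnegative bidiagonal matrices. So, by Proposition \ref{propdiag}, $G$ and the $f_n$ continue analytically along $s>0$, with values in $[0,1]$, and
\begin{equation}\label{Gint}
G(s)=1-\int\frac{8sx}{1+8sx}\,d\psi_{00}(x).
\end{equation}
Decomposing closed paths into excursions gives
\begin{equation}\label{paths}
\frac1{f_n}=1+sa_{n+1}f_{n+1}f_{n+2},\qquad\frac1G=1+2sa_1f_1f_2+sa_0f_1^2 .
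\end{equation}
To see the first formula, split an excursion from $n$ at its last visit to $n+1$. In the second, the excursions from $0$ that stay on one side contribute $sa_1f_1f_2$ for each side, by the symmetry $J_{mn}=J_{-n,-m}$. Those that jump from $1$ to $-1$ contribute $sa_0f_1^2$. The identities hold for small $s$, and hence for all $s>0$.

\emph{The coefficients.} Let $\rho=1/100$ and
\[
F_1(s)=(1-\rho)\sum_{k\geq0}\frac{\rho^k}{1+s\rho^{2k}} .
\]
This is $\int(1+sx)^{-1}d\sigma(x)$ for a probability measure $\sigma$ on $[0,1]$ with infinite support. By the Stieltjes--Wall continued fraction expansion \cite{Wa}, there are $b_j\in(0,1]$ and functions $F_j(s)\in(0,1]$, $s>0$, with $1/F_j=1+sb_jF_{j+1}$ for $j\geq1$. Put $\eta_k=2^{-k}/1000$ and
\[
a_0=1,\qquad a_{3k+1}=\eta_kb_{2k+1},\qquad a_{3k+2}=b_{2k+1},\qquad a_{3k+3}=b_{2k+2},\qquad k\geq0 .
\]

Fix $s>0$ and let $\theta_k=1/f_{3k}\in[1,1+s]$. By \eqref{paths},
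\[
\theta_k=1+\eta_k(1-f_{3k+1})\theta_{k+1}\leq1+\eta_k\theta_{k+1}.
\]
Hence $\sup_k\theta_k\leq2$, and then $\theta_k\leq1+2\eta_k$. Next put $\phi_{2k+1}=f_{3k+1}$ and $\phi_{2k+2}=f_{3k+2}$. Then
\[
1/\phi_j=1+sb_j\phi_{j+1}/\theta_{k+1},\qquad j\in\{2k+1,2k+2\}.
\]
The map $y\mapsto\log(1+e^y)$ has derivative at most $s/(1+s)$ when $e^y\leq s$. So the numbers $\Delta_j=|\log(\phi_j/F_j)|$ satisfy
\[
\Delta_j\leq\frac s{1+s}\bigl(2\eta_{k+1}+\Delta_{j+1}\bigr),\qquad\Delta_j\leq\log(1+s).
\]
Iterating, $\Delta_1\leq4\sum_{k\geq1}\eta_k=0.004$. Since $1/G=1+2(\theta_0-1)+sf_1^2$, we obtain
\begin{equation}\label{Gb}
1+e^{-0.008}sF_1(s)^2\leq\frac1{G(s)}\leq1.004+e^{0.008}sF_1(s)^2 .
\end{equation}

\emph{Oscillation.} Let $s_m=\rho^{-m}$, $m\geq0$. For even $m$, the term $k=m/2$ gives $\sqrt{s_m}F_1(s_m)\geq(1-\rho)/2=0.495$. For odd $m$,
\[
\sqrt{s_m}F_1(s_m)\leq(1-\rho)\sum_{j\in\ZZ}\rho^{|j-1/2|}=2\sqrt\rho=0.2 .
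\]
By \eqref{Gb}, $G(s_m)<0.81$ for even $m$ and $G(s_m)>0.95$ for odd $m$. The integrand in \eqref{Gint} increases with $s$. Using \eqref{dyadic} and $\|\psi_{00}\|_*\leq1/2$, we conclude that
\[
\frac L{10}\leq\sum_{m=0}^{L-1}|G(s_{m+1})-G(s_m)|\leq\int\frac{8s_Lx}{1+8s_Lx}\,d|\psi_{00}|\leq|\psi_{00}|\bigl((1/s_L,1]\bigr)+8 .
\]
Finally, a finite signed measure on a bounded interval with moments $(P^n)_{00}$ would coincide with $\psi_{00}$ on $(0,1]$, which is impossible.
\end{proof}

\end{document}
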